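\documentclass{article}
\usepackage{times,amssymb,amsmath,amsthm,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\WW{\mathbb W}
\newcommand\Aa{\mathbb A}
\newcommand\net{\mathsf G}
\newcommand\cV{\mathcal V}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}

\title{Local Contracts for a Crowd on an Arbitrary Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a principal who contracts in continuous time with $N$ risk-averse agents linked by a weighted network, dense or sparse. Production is nonlinear and has complementarities, so the principal's problem need not be concave. We prove that there are $\eps$-optimal contracts under which each agent's pay and effort depend on a number of outputs that is bounded independently of $N$ and of the network. These contracts implement effort in dominant strategies. We assume neither weak interactions nor large degrees. We also show that the principal's value is determined by the law of a randomly sampled neighborhood. It therefore converges both along graphon sequences and along locally convergent graphs of bounded degree, and a near-optimal contract rule can be learned from a sample whose size does not depend on $N$. With substitutes, convergence can fail. As a by-product, the free energy of every attractive finite spin system converges along locally convergent graphs, at every temperature.
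\end{abstract}

\section{Introduction}

A firm cannot tie the pay of each worker to the performance of all the others, and a worker cannot follow thousands of colleagues before choosing an effort. Yet this is what optimal contracts prescribe when production is interconnected and nonlinear. The value of one agent's effort depends on the state of nearby agents, which depends on their neighbors, and so on. The practical question is whether the principal can ignore almost all of this information at a small cost.

This paper shows that she can, on every network with bounded total spillovers per agent, provided that efforts are complements. For a given tolerance, it suffices to condition each contract on a bounded number of outputs. The bound does not depend on the number of agents, on their degrees, or on the geometry of the network.

We build on the continuous-time theory of moral hazard \cite{HM,San,CPT} and on its multi-agent version by \'Elie and Possama\"i \cite{EP}. Large populations were introduced by \'Elie, Mastrolia, and Possama\"i \cite{EMP}. Djete \cite{Dj} proved convergence of the $N$-agent problem for exchangeable agents, approximate equilibria, and a structured class of contracts. Our starting point is the work of Alonso Alvarez, Bayraktar, and Ekren \cite{ABE}. They treat risk-neutral agents with linear spillovers on a dense network, and show that the continuum contract loses $\mathcal O(1/N)$ with $N$ agents. They name nonlinear production, risk aversion, and learning the network as open directions. Static models of incentives on networks include \cite{Cla,DGS}.

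Mean-field and graphon approximations rest on each agent having many weak links, so that spillovers average out. This is also the mechanism behind the results on graphon control \cite{CL,Dj2} and the bounds of Jackson and Lacker \cite{JL} for distributed controls. Teams and supply chains, however, are often sparse, and then spillovers remain random however large the population is. Uncontrolled dynamics on sparse graphs are continuous under local convergence \cite{LRW}. For optimized systems, locality is usually derived from decay of correlations, under strong convexity or weak coupling \cite{GGW,SAZ}. Strong complementarities violate both conditions: the population may have several competing regimes, and correlations need not decay.

We obtain three results.
\begin{itemize}
\item[$i)$] On every network there are contracts that lose $\mathcal O(\eps)$ per agent, implement effort in dominant strategies, and make each agent's pay and effort depend on a bounded number of net outputs; see Theorem~\ref{thm.local}.
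\item[$ii)$] Up to $\mathcal O(\eps)$, the principal's value and a near-optimal contract rule depend only on the law of a finite sampled neighborhood; see Theorem~\ref{thm.stability} and Corollary~\ref{cor.learning}.
\item[$iii)$] The value converges along dense, moderately sparse, and bounded-degree sequences of networks, and a rule designed for the limit is near-optimal for all large $N$; see Theorem~\ref{thm.limit}.
\end{itemize}
To our knowledge, these are the first results of this kind for strongly coupled, nonconcave problems on sparse networks, even for control problems without moral hazard. Proposition~\ref{prop.substitutes} shows that $ii)$ and $iii)$ fail with substitutes.

The results also have a consequence outside contract theory. Convergence of the free energy along locally convergent graphs is known at high temperature \cite{BCKL}, for the ferromagnetic Ising model in a nonnegative field on tree-like graphs \cite{DM}, and for two-spin models on regular tree-like bipartite graphs \cite{SS}. Corollary~\ref{cor.spin} proves it for all attractive models with finitely many spins, with no condition on the temperature, the fields, or the limit graph. We know of no earlier proof in this generality.

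The method is to replace each agent's cumulative effort by a \emph{conditional quantile}, given what a few rounds of random exploration of the network reveal. All agents use the same quantile level. Quantiles taken with common information can only raise a supermodular revenue, by the inequality of Lorentz \cite{Lor}. This is the principle behind the Lov\'asz extension \cite{Lov,Bach}; in a deterministic setting, Cs\'oka \cite{Cs} proved the related fact that maximum flows are local. Neighbors do not have common information, but a telescoping argument finds a round at which sharing it would change almost nothing. That argument is borrowed from the pinning lemma and correlation rounding \cite{Mon,RT}. The new step is to combine the two ideas and apply them to the independent noises of a dynamic problem, which preserves non-anticipativity.

Section~\ref{sec.setup} describes the model and proves the rounding lemma. Section~\ref{sec.main} contains the main results, and Section~\ref{sec.conclusion} concludes.

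\subsection{Notation}
We write $[N]:=\{1,\dots,N\}$ and denote the stochastic exponential by $\mathcal E$. For a continuous path $s:[0,T]\to\RR$, we set $\|s\|:=|s_T|+\int_0^T|s_t|dt$. The $\ell^1$ distance between probabilities on a finite set is $\|\nu-\mu\|_1$. A function $f:\RR^k\to\RR$ is \emph{supermodular} if $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$ for all $x,y$. For a distribution function $D$, we denote its quantile function by $D^{-1}$. The letter $C$ denotes constants that depend only on $T$ and on the constant $L$ of Assumption~\ref{ass.bounds}.

\section{A rounding lemma for the principal-agent problem}\label{sec.setup}

\subsection{The principal-agent problem}

Let $\Theta$ be a finite set of types. A \emph{network} $\net$ consists of a number of agents $N$, types $\theta_1,\dots,\theta_N\in\Theta$, and a matrix $G$ such that
\begin{equation}\label{eq.sums}
G_{ij}\ge0,\qquad \sum_{j=1}^NG_{ij}\le1,\qquad \sum_{j=1}^NG_{ji}\le1,\qquad i,j\in[N].
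\end{equation}
The entry $G_{ij}$ is the influence of $j$ on $i$. The bound $1$ is only a normalization, because the strength of the interaction is carried by the functions $\psi$ and $\phi$ below.

Let $S$ be the canonical process on $C([0,T],\RR^N)$, with Wiener measure $\WW$ and augmented filtration $(\mathcal F_t)$. Fix a compact interval $\Aa\ni0$. An \emph{effort} is a progressively measurable $\Aa$-valued process. For a profile $\alpha=(\alpha^1,\dots,\alpha^N)$, define $d\PP^\alpha:=\mathcal E(\int\alpha\cdot dS)_T\,d\WW$. Then $W^\alpha:=S-\int_0^\cdot\alpha_tdt$ is a $\PP^\alpha$-Brownian motion. The outputs solve
\begin{equation}\label{eq.X}
X^i_t=x_0(\theta_i)+\int_0^t\psi\Big(\theta_i,\sum_{j=1}^NG_{ij}X^j_u\Big)du+S^i_t,\qquad i\in[N].
\end{equation}
Thus $S^i$ is the \emph{net output} of agent $i$, that is, output less the spillovers received. The processes $X$ and $S$ generate the same filtration. Revenue per agent is
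\[
F(S):=\frac1N\sum_{i=1}^N\Big(g(\theta_i,X^i_T)+\sum_{j=1}^NG_{ij}\,\phi(X^i_T,X^j_T)\Big).
\]

A \emph{contract} is an $\mathcal F_T$-measurable vector $\xi\in\RR^N$ with all exponential moments under $\WW$. Agent $i$ has absolute risk aversion $\gamma=\gamma(\theta_i)\ge0$ and maximizes the certainty equivalent
\[
J_a^i(\alpha,\xi):=-\frac1\gamma\log\EE^{\PP^\alpha}\Big[\exp\Big(-\gamma\Big(\xi^i-\frac12\int_0^T(\alpha^i_t)^2dt\Big)\Big)\Big].
\]
For $\gamma=0$, this is read as $\EE^{\PP^\alpha}[\xi^i-\frac12\int_0^T(\alpha^i_t)^2dt]$. A pair $(\alpha,\xi)$ is \emph{feasible} if $\alpha$ is a Nash equilibrium given $\xi$ and $J^i_a(\alpha,\xi)\ge R_a(\theta_i)$ for all $i$. The principal's payoff and value are
\[
J_p(\alpha,\xi):=\EE^{\PP^\alpha}\Big[F(S)-\frac1N\sum_{i=1}^N\xi^i\Big],\qquad V_p(\net):=\sup_{(\alpha,\xi)\text{ feasible}}J_p(\alpha,\xi).
\]

\begin{ass}\label{ass.bounds}
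There is $L\ge1$ such that $\Aa\subset[-L,L]$ and $|x_0|,|R_a|,\gamma\le L$. The functions $\psi(\theta,\cdot)$, $g(\theta,\cdot)$, and $\phi$ are $L$-Lipschitz in each real variable and bounded by $L$ at the origin.
\end{ass}

\begin{ass}\label{ass.compl}
One of the following holds.
\begin{itemize}
\item[(a)] \emph{Complementarities in revenue:} $\psi=0$ and $\phi$ is supermodular.
\item[(b)] \emph{Increasing returns:} $\phi$ is supermodular, and $\psi(\theta,\cdot)$, $g(\theta,\cdot)$, and $\phi$ are nondecreasing and convex in each real variable.
\item[(c)] \emph{Decreasing returns:} $\psi(\theta,\cdot)$, $g(\theta,\cdot)$, and $\phi$ are nondecreasing and concave.
\end{itemize}
\end{ass}

Assumption~\ref{ass.bounds} is in force throughout. The cases of main interest are (a) and (b), where the problem is in general not concave. In case (a), the shape of $g$ is unrestricted. Case (c) is included because the same proof covers it.

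\begin{remark}
The model of \cite{ABE} with a nonnegative interaction function is obtained with $\psi$ and $g$ linear, $\phi=0$, $\gamma=0$, and $\Aa$ large enough to contain the optimal efforts. Since our constants do not depend on $\Theta$, every agent may have a separate type in Theorem~\ref{thm.local}.
\end{remark}

\subsection{Connection to stochastic control}

Set $\kappa:=(1+\gamma)/2$. For a Lipschitz path $A$ and a profile $\alpha$, define
\[
c(\theta,A):=R_a(\theta)+\kappa(\theta)\int_0^T\dot A_t^2dt,\qquad
\mathcal J(\alpha):=\EE^{\PP^\alpha}\Big[F(S)-\frac1N\sum_{i=1}^Nc\Big(\theta_i,\int_0^\cdot\alpha^i_tdt\Big)\Big].
\]
The next lemma is the standard reduction of \cite{HM,San,EP}.

\begin{lemma}\label{lem.reduction}
If $(\alpha,\xi)$ is feasible, then $J_p(\alpha,\xi)\le\mathcal J(\alpha)$. Conversely, given any profile $a$, set
\begin{equation}\label{eq.contract}
\xi^i:=R_a(\theta_i)+\int_0^Ta^i_t\,dS^i_t+\frac{\gamma(\theta_i)-1}{2}\int_0^T(a^i_t)^2dt,\qquad i\in[N].
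\end{equation}
Then $a^i$ is the unique best response of agent $i$ to any efforts of the others, $J_a^i(a,\xi)=R_a(\theta_i)$, and $J_p(a,\xi)=\mathcal J(a)$. In particular, $V_p(\net)=\sup_\alpha\mathcal J(\alpha)$.
\end{lemma}

\begin{proof}
Fix $i$ and write $\gamma=\gamma(\theta_i)$. For the first claim, we must show that
\begin{equation}\label{eq.cost}
\EE^{\PP^\alpha}[\xi^i]\ge R_a(\theta_i)+\frac{1+\gamma}2\,\EE^{\PP^\alpha}\int_0^T(\alpha^i_t)^2dt.
\end{equation}
For $\gamma=0$, this is the participation constraint. For $\gamma>0$, let $M$ be the $\PP^\alpha$-martingale with terminal value $\exp(-\gamma(\xi^i-\frac12\int_0^T(\alpha^i_t)^2dt))$. By martingale representation, $M=M_0\,\mathcal E(-\gamma\int Z\cdot dW^\alpha)$ for an $\RR^N$-valued process $Z$.

Consider the deviation $\beta:=\operatorname{proj}_\Aa(Z^i)$. Let $d\tilde\PP:=(M_T/M_0)d\PP^\alpha$, so that $\tilde W:=W^\alpha+\gamma\int Z_tdt$ is a $\tilde\PP$-Brownian motion. The deviation multiplies $e^{-\gamma J_a^i}$ by
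\[
\EE^{\tilde\PP}\Big[\mathcal E\Big(\int(\beta-\alpha^i)d\tilde W^i\Big)_T\exp\Big(\frac\gamma2\int_0^T\big((\beta_t-Z^i_t)^2-(\alpha^i_t-Z^i_t)^2\big)dt\Big)\Big].
\]
This factor is less than $1$ unless $\alpha^i=\beta$ almost everywhere. Hence $\alpha^i=\beta$, and $|Z|\ge|\alpha^i|$ because $0\in\Aa$. Localization and Jensen's inequality give
\[
-\EE^{\PP^\alpha}[\log M_T]\ge-\log M_0+\frac{\gamma^2}2\EE^{\PP^\alpha}\int_0^T|Z_t|^2dt.
\]
Dividing by $\gamma$ and using participation yields \eqref{eq.cost}.

For the converse, under any profile $\alpha$ the contract \eqref{eq.contract} satisfies
\[
\xi^i-\frac12\int_0^T(\alpha^i_t)^2dt=R_a(\theta_i)+\int_0^Ta^i_tdW^{\alpha,i}_t+\frac\gamma2\int_0^T(a^i_t)^2dt-\frac12\int_0^T(\alpha^i_t-a^i_t)^2dt.
\]
Therefore $J^i_a(\alpha,\xi)\le R_a(\theta_i)$, with equality if and only if $\alpha^i=a^i$ almost everywhere. Taking expectations with $\alpha=a$ gives equality in \eqref{eq.cost}.
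\end{proof}

\subsection{Sampling the network}

Fix $\eps\in(0,1/2]$ and set
\begin{equation}\label{eq.param}
m:=\lceil\eps^{-1}\rceil,\qquad n:=\bar r:=\lceil\eps^{-2}\rceil,\qquad p:=\lceil\log(1/\eps)\rceil,\qquad h:=T/m,\qquad t_l:=lh.
\end{equation}
A \emph{grid path} starts at $0$ and is linear on each $[t_l,t_{l+1}]$. We identify it with its values $A_l:=A_{t_l}$, $l\in[m]$. It satisfies $\|A\|\le\sum_l\omega_l|A_l|$, where $\omega_l:=h+\one_{\{l=m\}}$ and $\sum_l\omega_l=1+T$.

An \emph{upstream draw} from agent $i$ returns $j$ with probability $G_{ij}$. A \emph{downstream draw} returns $j$ with probability $G_{ji}$. With the remaining probability, a draw returns the empty symbol $\partial$. Draws from $\partial$ return $\partial$. Throughout, $I$ is uniform on $[N]$. All draws, and $I$, are independent of the outputs and efforts.

We first approximate revenue by a function of boundedly many agents. Let $\cT$ be the tree formed by the words $w$ and $0w$, where $w$ has at most $p$ letters, all in $[n]$. The \emph{production sample} $(U_w)_{w\in\cT}$ has $U_\emptyset=I$, and each other vertex is an independent upstream draw from its parent. Given paths $s=(s^w)_{w\in\cT}$, we work from the leaves to the root. Set $\hat X^w:=0$ if $U_w=\partial$, and otherwise
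\[
\hat X^w_t:=x_0(\theta_{U_w})+\int_0^t\psi\Big(\theta_{U_w},\frac1n\sum_{k=1}^n\hat X^{wk}_u\Big)du+s^w_t,
\]
where the sum is zero at the leaves. The \emph{sampled revenue} is
\[
\Phi(s):=g(\theta_I,\hat X^\emptyset_T)+\one_{\{U_0\ne\partial\}}\,\phi(\hat X^\emptyset_T,\hat X^0_T).
\]
It depends on the sample only through the empty vertices and the types of the others. It ignores $s^w$ when $U_w=\partial$.

\begin{lemma}\label{lem.sample}
The sampled revenue has the following properties.
\begin{itemize}
\item[a)] For every profile $\alpha$, we have $\big|\EE^{\PP^\alpha}[\Phi((S^{U_w})_w)]-\EE^{\PP^\alpha}[F(S)]\big|\le C\eps$. The difference is zero if $\psi=0$.
\item[b)] We have $|\Phi(0)|\le C$. There are deterministic $\lambda_w\ge0$ with $\sum_w\lambda_w\le C$ and
\[
|\Phi(s)-\Phi(\tilde s)|\le\sum_{w\in\cT}\lambda_w\one_{\{U_w\neq\partial\}}\|s^w-\tilde s^w\|.
\]
\item[c)] Fix $s$ and consider $\Phi((s^w+A^w)_w)$ as a function of the values $(A^w_l)_{w,l}$ of grid paths. It is supermodular under Assumption~\ref{ass.compl}(a) or (b), and concave under (c).
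\end{itemize}
\end{lemma}

\begin{proof}
a) By \eqref{eq.sums} and Gr\"onwall's inequality, $\EE|X^i_t|^2\le C$ for all $i$ and $t$. Put $X^\partial:=0$. The average of $X_t$ over $n$ upstream draws from $i$ then differs from $\sum_jG_{ij}X^j_t$ by at most $Cn^{-1/2}$ in $L^2$. Let $e_q(t)$ be the maximum over $i$ of $\EE[|\hat X^w_t-X^i_t|\mid U_w=i]$, where $w$ contains $p-q$ letters from $[n]$. Then
\[
e_0(t)\le C,\qquad e_{q+1}(t)\le L\int_0^t\big(e_q(u)+Cn^{-1/2}\big)du.
\]
Hence $e_p(T)\le C((LT)^p/p!+n^{-1/2})\le C\eps$, since $(LT)^p/p!\le e^{eLT}e^{-p}$. If $\psi=0$, every $e_q$ vanishes. The claim follows from
\[
F(S)=\EE\big[g(\theta_I,X^I_T)+\one_{\{U_0\ne\partial\}}\phi(X^I_T,X^{U_0}_T)\,\big|\,S\big].
\]

b) For $s=0$, induction from the leaves gives $1+|\hat X^w_t|\le(1+L)e^{Lt}$, so $|\Phi(0)|\le C$. A word $w\in[n]^q$ with $q\ge1$ changes $\hat X^\emptyset_T$ by at most
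\[
\Big(\frac Ln\Big)^q\frac{T^{q-1}}{(q-1)!}\int_0^T|s^w_t-\tilde s^w_t|dt.
\]
There are $n^q$ such words, so these coefficients sum to at most $Le^{LT}$. The root changes $\hat X^\emptyset_T$ by $|s^\emptyset_T-\tilde s^\emptyset_T|$. The subtree rooted at $0$ is treated in the same way, and $g$ and $\phi$ are Lipschitz.

c) In case (a), $\Phi$ involves only $A^\emptyset_m$ and $A^0_m$, and the claim is immediate. In the other cases, note that $A^w_t$ is a nondecreasing linear function of the grid values. In case (b) with smooth data, the chain rule shows inductively that all first and second partial derivatives of $\hat X^w_t$, and then of $\Phi$, are nonnegative. Thus $\Phi$ is supermodular. Mollification preserves the hypotheses, which gives the general case. In case (c), a nondecreasing concave function of concave functions is concave.
\end{proof}

We now describe the information on which contracts will be based. A \emph{probe} from $i$ is a family $(K_v)$ indexed by the words of length at most $2p+2$ in the alphabet $\{0,1,\dots,n,*\}$. Its root is $K_\emptyset=i$. Each $K_{vk}$ is an independent draw from $K_v$, downstream if $k=*$ and upstream otherwise. The number $b$ of such words is at most $(n+2)^{2p+3}$.

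The next lemma says that, seen from any of its vertices, the production sample is part of a probe. For $u,w\in\cT$, delete their longest common prefix to obtain $u'$ and $w'$. Let $\iota_w(u)$ be the word made of $|w'|$ letters $*$ followed by $u'$. In particular, $\iota_w(w)=\emptyset$.

\begin{lemma}\label{lem.reroot}
Let $K$ be a probe from $I$ and let $w\in\cT$. The law of $(U_u)_{u\in\cT}$ restricted to $\{U_w\ne\partial\}$ equals the law of $(K_{\iota_w(u)})_{u\in\cT}$ restricted to $\{K_{\iota_w(\emptyset)}\ne\partial\}$.
\end{lemma}

\begin{proof}
In both families, the chain from $\emptyset$ to $w$ takes the value $(j_0,\dots,j_q)\in[N]^{q+1}$ with probability $N^{-1}\prod_{k=1}^qG_{j_{k-1}j_k}$. Given this chain, every other vertex of $\cT$ is an independent upstream draw from its parent, again in both families.
\end{proof}

Give each agent $i$ an independent probe $K^{i,r}$ for every round $r\ge1$. These probes are independent of the production sample. Define arrays with $b^r$ entries by
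\[
\mathcal K^0_i:=i,\qquad \mathcal K^r_i:=\big(\mathcal K^{r-1}_{K^{i,r}_v}\big)_v,
\]
where $\mathcal K^r_\partial$ has only empty entries. In words, in each round an agent collects what the agents in its probe already know.

\begin{definition}
The \emph{pattern} of $\mathcal K_i^r$ records which entries are empty, the types of the other entries, and which entries coincide. It does not record the agents' names. Given an $N$-dimensional Brownian motion $W$, the \emph{view} $\cV^r_i$ is this pattern together with the path $W^j$ at each nonempty entry $j$. We denote by $\mu^\eps_\net$ the law of the pattern of $\mathcal K_I^{\bar r+1}$, and by $\mathfrak P_\eps$ the finite set of such patterns that occur in some network.
\end{definition}

The view $\cV^r_i$ determines $\cV^{r-1}_j$ for every $j$ in the probe $K^{i,r}$, including $j=i$.

\begin{definition}
A \emph{rule} is a family $\rho=(\rho_0,\dots,\rho_{m-1})$ of Borel maps from views of order $\bar r$ to $\Aa$, such that $\rho_l$ uses the paths only up to time $t_l$. We write $A^\rho(\mathsf v)$ for the grid path with slope $\rho_l(\mathsf v)$ on $[t_l,t_{l+1}]$. The \emph{score} of $\rho$ on $\net$ is
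\begin{equation}\label{eq.score}
\EE\Big[\Phi\Big(\big(W^{U_w}+A^\rho(\cV^{\bar r}_{U_w})\big)_w\Big)-c\big(\theta_I,A^\rho(\cV^{\bar r}_I)\big)\Big].
\end{equation}
\end{definition}

The expectation is unchanged if we take as production sample the part of $K^{I,\bar r+1}$ indexed by $\cT$. The random variable in \eqref{eq.score} is then a function of $\cV_I^{\bar r+1}$. Given its pattern, this view carries one independent Brownian motion for each class of coinciding entries, whatever the network. Consequently, the score equals $\Pi^\eps(\rho,\mu^\eps_\net)$, where
\begin{equation}\label{eq.linear}
\Pi^\eps(\rho,\nu):=\sum_{\mathsf p\in\mathfrak P_\eps}\pi_\rho(\mathsf p)\nu(\mathsf p),\qquad|\pi_\rho|\le C,
\end{equation}
and the function $\pi_\rho$ does not depend on the network. The bound comes from Lemma~\ref{lem.sample}b).

\subsection{Rounding lemma}

We use the following inequality of Lorentz \cite{Lor}; see also Tchen \cite{Tch}. If $f:\RR^k\to\RR$ is continuous and supermodular, and $Y$ is a bounded random vector with marginal distribution functions $D_1,\dots,D_k$, then
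\begin{equation}\label{eq.lorentz}
\EE[f(Y)]\le\int_0^1f\big(D_1^{-1}(q),\dots,D_k^{-1}(q)\big)dq.
\end{equation}
We also use the identity $\int_0^1|D^{-1}(q)-H^{-1}(q)|dq=\int_\RR|D(x)-H(x)|dx$.

\begin{lemma}[Rounding]\label{lem.rounding}
Let Assumption~\ref{ass.compl} hold. For every network $\net$ and every profile $\alpha$, there is a rule $\rho$ such that
\[
\mathcal J(\alpha)\le\Pi^\eps(\rho,\mu^\eps_\net)+C\eps.
\]
\end{lemma}

\begin{proof}
We work under $\PP^\alpha$ and build the views from $W:=W^\alpha$.

\emph{Step 1: delaying the efforts.} Let $A^i$ be the grid path with $A^i_l:=\int_0^{t_{l-1}}\alpha^i_tdt$ for $l\in[m]$. Its slopes lie in $\Aa$, and $A^i_l$ is $\mathcal F_{t_{l-1}}$-measurable. It stays within $2Lh$ of $\int_0^\cdot\alpha^i_tdt$. By Jensen's inequality, $\int_0^T(\dot A^i_t)^2dt\le\int_0^T(\alpha^i_t)^2dt$. Lemma~\ref{lem.sample}a) and b) give
\begin{equation}\label{eq.step1}
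\mathcal J(\alpha)\le\EE\Big[\Phi\big((W^{U_w}+A^{U_w})_w\big)-c(\theta_I,A^I)\Big]+C\eps.
\end{equation}

\emph{Step 2: a round at which little is learned.} Let $D^r_l(\mathsf v,\cdot)$ be a regular conditional distribution function of $A^I_l$ given $\cV^r_I=\mathsf v$. Given $I$, the probes, and $\mathcal F_{t_{l-1}}$, the law of the increments after $t_{l-1}$ of the paths in the view depends only on the pattern. We may therefore choose $D^r_l$ so that it uses these paths only up to time $t_{l-1}$.

For fixed $l$ and $x$, the sequence $M^r_l(x):=D^r_l(\cV^r_I,x)$ is a $[0,1]$-valued martingale in $r$. It is constant when $|x|>LT$. Set
\[
\delta_r:=\sum_{l=1}^m\omega_l\int_\RR\EE\big|M^{r+1}_l(x)-M^r_l(x)\big|dx.
\]
Martingale increments are orthogonal, so $\sum_r\EE|M^{r+1}_l(x)-M^r_l(x)|^2\le1$. By the Cauchy--Schwarz inequality, $\sum_r\delta_r^2\le(2LT(1+T))^2$. Hence there is $r<\bar r$ with
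\begin{equation}\label{eq.delta}
\delta_r\le C\bar r^{-1/2}\le C\eps.
\end{equation}
We fix this $r$ for the rest of the proof.

\emph{Step 3: pooling information within the sample.} Let $\mathcal H$ be generated by the views $(\cV^r_{U_u})_{u\in\cT}$. Let $H_{w,l}$ be the conditional distribution function of $A^{U_w}_l$ given $\mathcal H$, with $A^\partial:=0$. We claim that, for every $w\in\cT$,
\begin{equation}\label{eq.pool}
\sum_{l=1}^m\omega_l\,\EE\Big[\one_{\{U_w\ne\partial\}}\int_\RR\big|H_{w,l}(x)-D^r_l(\cV^r_{U_w},x)\big|dx\Big]\le\delta_r.
\end{equation}

To see this, let $K:=K^{I,r+1}$ and $E:=\{K_{\iota_w(\emptyset)}\ne\partial\}$. Both $K$ and the production sample are independent of $A$, $W$, and the probes of the first $r$ rounds. By Lemma~\ref{lem.reroot}, the law of
\[
\Big(A^{U_w},(\cV^r_{U_u})_{u\in\cT}\Big)\ \text{ on }\{U_w\ne\partial\}
\quad\text{equals that of}\quad
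\Big(A^I,(\cV^r_{K_{\iota_w(u)}})_{u\in\cT}\Big)\ \text{ on }E.
\]
Let $\mathcal H'$ be generated by the second family of views. Then $E\in\mathcal H'$ and $\sigma(\cV^r_I)\subset\mathcal H'\subset\sigma(\cV^{r+1}_I)$. Thus, for each $l$ and $x$,
\begin{align*}
\EE\Big[\one_{\{U_w\ne\partial\}}\big|H_{w,l}(x)-D^r_l(\cV^r_{U_w},x)\big|\Big]
&=\EE\Big[\one_E\big|\EE[M^{r+1}_l(x)-M^r_l(x)\mid\mathcal H']\big|\Big]\\
&\le\EE\big|M^{r+1}_l(x)-M^r_l(x)\big|.
\end{align*}
Integrating in $x$ and summing in $l$ proves \eqref{eq.pool}.

\emph{Step 4: taking quantiles.} Suppose that Assumption~\ref{ass.compl}(a) or (b) holds. For $q\in(0,1)$, let $A^q(\mathsf v)$ be the grid path with values $D^r_l(\mathsf v,\cdot)^{-1}(q)$. Let $B^{w,q}$ be the grid path with values $H_{w,l}^{-1}(q)$.

The $\sigma$-field $\mathcal H$ determines the function $\Phi$ and the paths $W^{U_w}$. By Lemma~\ref{lem.sample}c), we can apply \eqref{eq.lorentz} conditionally on $\mathcal H$. We then use Lemma~\ref{lem.sample}b) and \eqref{eq.pool} to obtain
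\begin{align}
\EE\,\Phi\big((W^{U_w}+A^{U_w})_w\big)
&\le\int_0^1\EE\,\Phi\big((W^{U_w}+B^{w,q})_w\big)dq\nonumber\\
&\le\int_0^1\EE\,\Phi\big((W^{U_w}+A^q(\cV^r_{U_w}))_w\big)dq+\delta_r\sum_w\lambda_w.\label{eq.revenue}
\end{align}

The function $(x,y)\mapsto-(y-x)^2$ is supermodular, and $\cV^r_I$ determines $\theta_I$. Applying \eqref{eq.lorentz} to each pair $(A^I_l,A^I_{l+1})$, conditionally on $\cV^r_I$, gives
\begin{equation}\label{eq.effortcost}
\EE\,c(\theta_I,A^I)\ge\int_0^1\EE\,c\big(\theta_I,A^q(\cV^r_I)\big)dq.
\end{equation}

It remains to check that $A^q$ comes from a rule. The inequalities $A^I_l+h\min\Aa\le A^I_{l+1}\le A^I_l+h\max\Aa$ pass to conditional quantiles. So, outside a null set of views, the slopes of $A^q$ lie in $\Aa$ for all $q$. On that null set, we project them onto $\Aa$. This affects no agent's view with positive probability, since $I$ is uniform. By Step 2, the slope on $[t_l,t_{l+1}]$ uses the paths only up to time $t_l$. Finally, $\cV^r_i$ is a function of $\cV^{\bar r}_i$. Thus the slopes of $A^q$ define a rule $\rho^q$.

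Combining \eqref{eq.step1}, \eqref{eq.delta}, \eqref{eq.revenue}, and \eqref{eq.effortcost} yields
\[
\mathcal J(\alpha)\le\int_0^1\Pi^\eps(\rho^q,\mu^\eps_\net)dq+C\eps,
\]
and some $q$ does at least as well as the average.

Under Assumption~\ref{ass.compl}(c), replace each quantile by the mean of the same distribution, and replace \eqref{eq.lorentz} by Jensen's inequality. The means of two distribution functions $D$ and $H$ differ by at most $\int|D-H|dx$, so the same estimates hold.
\end{proof}

\begin{remark}
The proof does not show that correlations decay under an optimal profile, and they need not. If the optimum mixes a high-effort regime with a low-effort regime, the common level $q$ commits the whole population to one of them.
\end{remark}

\section{Main results}\label{sec.main}

\subsection{Contracting $N$ agents on an arbitrary network}

A rule is a function of the noises, which the principal does not observe. She can, however, reconstruct them from net outputs. Fix a rule $\rho$ and a realization of the probes, and define a profile $a$ one period at a time. Once $a$ is known on $[0,t_l)$, set $\hat W^j:=S^j-\int_0^\cdot a^j_tdt$ on $[0,t_l]$. On $[t_l,t_{l+1})$, let $a^i$ be the value of $\rho_l$ at the pattern of $\mathcal K^{\bar r}_i$ filled with the paths $\hat W^j$. We say that the contracts \eqref{eq.contract} with these slopes are \emph{generated by} $\rho$.

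\begin{lemma}\label{lem.implement}
Let $\xi$ be generated by $\rho$. The average of $J_p(a,\xi)$ over the probes differs from $\Pi^\eps(\rho,\mu^\eps_\net)$ by at most $C\eps$, and equals it if $\psi=0$.
\end{lemma}

\begin{proof}
Fix the probes. Under $\PP^a$, the process $\hat W=W^a$ is a Brownian motion, and $S^i=\hat W^i+A^\rho(\cV^{\bar r}_i)$, where the views are built from $\hat W$. By Lemma~\ref{lem.reduction}, $J_p(a,\xi)=\mathcal J(a)$. Apply Lemma~\ref{lem.sample}a), average over the probes, and compare with \eqref{eq.score}.
\end{proof}

We call $i$ and $j$ adjacent if $G_{ij}+G_{ji}>0$, and measure distances in the resulting graph.

\begin{theorem}\label{thm.local}
Let Assumptions~\ref{ass.bounds} and \ref{ass.compl} hold. For every $\eps\in(0,1/2]$ and every network $\net$, there are sets $\mathcal N_i\ni i$, a profile $a$, and contracts $\xi$ of the form \eqref{eq.contract} with the following properties.
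\begin{itemize}
\item[a)] The pay $\xi^i$ and the effort $a^i$ depend only on the net outputs $(S^j)_{j\in\mathcal N_i}$.
\item[b)] We have $\log|\mathcal N_i|\le C\eps^{-3}\log^2(1/\eps)$, and $\mathcal N_i$ lies within distance $C\eps^{-3}\log(1/\eps)$ of $i$.
\item[c)] The effort $a^i$ is the unique best response of agent $i$ to any efforts of the others. In particular, $a$ is the unique Nash equilibrium. Every participation constraint binds.
\item[d)] $V_p(\net)-J_p(a,\xi)\le C\eps$.
\end{itemize}
The constant $C$ depends only on $L$ and $T$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem.reduction} and \ref{lem.rounding}, there is a rule with $V_p(\net)\le\Pi^\eps(\rho,\mu^\eps_\net)+C\eps$. By Lemma~\ref{lem.implement}, some realization of the probes gives generated contracts that satisfy d). Part c) follows from Lemma~\ref{lem.reduction}.

Set $\mathcal N^0_i:=\{i\}$, and let $\mathcal N^{l+1}_i$ be the union of the sets $\mathcal N^l_j$ over the nonempty entries $j$ of $\mathcal K^{\bar r}_i$. These sets increase with $l$. By induction, $a^i$ restricted to $[0,t_{l+1})$ depends only on the net outputs in $\mathcal N^l_i$. Thus a) holds with $\mathcal N_i:=\mathcal N^m_i$. This set has at most $b^{\bar rm}$ elements and lies within distance $(2p+2)\bar rm$ of $i$. Part b) follows from \eqref{eq.param} and $b\le(n+2)^{2p+3}$.
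\end{proof}

\begin{remark}
In \cite{ABE}, each contract depends on the agent's own net output, with a deterministic slope. In Theorem~\ref{thm.local}, the contract is still an integral against the agent's own net output, but its slope responds to a bounded number of others. On a graph of bounded degree, $S^j$ is computed from the outputs of $j$ and its neighbors, so the contracts are also local in the outputs $X$. The benchmark $V_p(\net)$ allows all contracts and lets the principal select the equilibrium. By c), she gains nothing from this power of selection.
\end{remark}

\begin{remark}
It matters that efforts are local as well as pay. If $\gamma=0$ and $\psi=0$, paying each agent the terms of the revenue in which that agent appears makes any optimal profile an equilibrium. On a sparse graph this pay is local, but it leaves every agent with an $N$-dimensional problem.
\end{remark}

\subsection{Stability results}

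For a probability $\nu$ on $\mathfrak P_\eps$, define
\[
\mathcal U^\eps(\nu):=\sup_\rho\Pi^\eps(\rho,\nu).
\]
This optimization problem involves neither $N$ nor $G$.

\begin{theorem}\label{thm.stability}
Let Assumptions~\ref{ass.bounds} and \ref{ass.compl} hold. Let $\eps\in(0,1/2]$, let $\net$ be a network, and let $\nu$ be a probability on $\mathfrak P_\eps$.
\begin{itemize}
\item[a)] $|V_p(\net)-\mathcal U^\eps(\nu)|\le C(\eps+\|\nu-\mu^\eps_\net\|_1)$.
\item[b)] If $\Pi^\eps(\rho,\nu)\ge\mathcal U^\eps(\nu)-\eps$, then the contracts generated by $\rho$ on $\net$ lose at most $C(\eps+\|\nu-\mu^\eps_\net\|_1)$ relative to $V_p(\net)$, on average over the probes.
\item[c)] For every network $\net'$, of any size, $|V_p(\net)-V_p(\net')|\le C(\eps+\|\mu^\eps_\net-\mu^\eps_{\net'}\|_1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem.reduction} and \ref{lem.rounding} give $V_p(\net)\le\mathcal U^\eps(\mu^\eps_\net)+C\eps$. Generated contracts are feasible, so Lemma~\ref{lem.implement} gives $V_p(\net)\ge\mathcal U^\eps(\mu^\eps_\net)-C\eps$. By \eqref{eq.linear},
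\[
\sup_\rho\big|\Pi^\eps(\rho,\nu)-\Pi^\eps(\rho,\mu^\eps_\net)\big|\le C\|\nu-\mu^\eps_\net\|_1.
\]
This proves a), and also b) in view of Lemma~\ref{lem.implement}. For c), apply a) to both networks with $\nu=\mu^\eps_{\net'}$.
\end{proof}

Although the proof of Lemma~\ref{lem.rounding} starts from an $N$-dimensional profile, the principal never needs to compute one. She only needs the law $\mu^\eps_\net$, which she can estimate.

\begin{cor}\label{cor.learning}
Under the same assumptions, let $\nu$ be the empirical law of $M\ge|\mathfrak P_\eps|\eps^{-2}$ independent patterns drawn from $\mu^\eps_\net$. Then $\EE|V_p(\net)-\mathcal U^\eps(\nu)|\le C\eps$, and a rule chosen as in Theorem~\ref{thm.stability}b) has expected loss at most $C\eps$. The required sample size depends only on $\eps$ and $|\Theta|$.
\end{cor}

\begin{proof}
We have $\EE\|\nu-\mu^\eps_\net\|_1\le\sum_{\mathsf p}(\mu^\eps_\net(\mathsf p)/M)^{1/2}\le(|\mathfrak P_\eps|/M)^{1/2}\le\eps$.
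\end{proof}

\subsection{Convergence results}

We now fix the data of the model, including $\Theta$, and let the network vary.

\begin{definition}
A sequence of networks $(\net_N)$ \emph{converges under sampling} if, for every $\eps\in(0,1/2]$, the laws $\mu^\eps_{\net_N}$ converge to a limit $\mu^\eps_\infty$.
\end{definition}

The sets $\mathfrak P_\eps$ are finite, and \eqref{eq.param} takes countably many values. Hence every sequence of networks has a convergent subsequence.

\begin{lemma}\label{lem.examples}
The following sequences converge under sampling.
\begin{itemize}
\item[a)] $G$ is $1/\Delta$ times the adjacency matrix of a graph with degrees at most $\Delta$, and the graphs converge locally in the sense of Benjamini and Schramm \cite{BS}. That is, for every radius, the law of the ball around a uniform vertex, marked by the types, converges.
\item[b)] $G_{ij}=\bar G(i/N,j/N)/N$ and $\theta_i=\bar\theta(i/N)$, where $\bar G:[0,1]^2\to[0,1]$ is Lipschitz on each rectangle of a finite grid and $\bar\theta$ is a step function.
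\item[c)] There is a single type, and $G$ is $1/d_N$ times the adjacency matrix of any $d_N$-regular graph, where $d_N\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
In a), $\mu^\eps_\net$ is a linear function of the law of the ball of radius $(2p+2)(\bar r+1)$.

In b) and c), reveal the draws that determine the pattern one at a time. Their number is at most a constant $k=k(\eps)$. The probability that a draw returns an agent already seen is at most $k(k+1)\max_{i,j}G_{ij}$, which tends to zero. Outside this event, the draws form a tree, and the pattern is determined by the empty draws and the types. In c), no draw is empty, so the pattern is then deterministic. In b), the probability of each outcome is, up to $o(1)$, a Riemann sum for the integral of a product of values of $\bar G$, type indicators, and probabilities of empty draws. These sums converge.
\end{proof}

\begin{theorem}\label{thm.limit}
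Let Assumptions~\ref{ass.bounds} and \ref{ass.compl} hold, and let $(\net_N)$ converge under sampling. Then the following limits exist and are equal:
\[
\lim_{N\to\infty}V_p(\net_N)=\lim_{\eps\to0}\mathcal U^\eps(\mu^\eps_\infty)=:V_p^\infty.
\]
Moreover, $|V^\infty_p-\mathcal U^\eps(\mu^\eps_\infty)|\le C\eps$. Any rule with $\Pi^\eps(\rho,\mu^\eps_\infty)\ge\mathcal U^\eps(\mu^\eps_\infty)-\eps$ generates contracts that lose at most $C\eps$ on $\net_N$, on average over the probes, for all large $N$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm.stability}a) with $\nu=\mu^\eps_\infty$ gives $\limsup_N|V_p(\net_N)-\mathcal U^\eps(\mu^\eps_\infty)|\le C\eps$ for every $\eps$. Thus $V_p(\net_N)$ is a Cauchy sequence, and its limit is within $C\eps$ of $\mathcal U^\eps(\mu^\eps_\infty)$. The last claim is Theorem~\ref{thm.stability}b).
\end{proof}

\subsubsection{Failure under substitutes}

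Assumption~\ref{ass.compl} cannot be dropped from Theorems~\ref{thm.stability} and \ref{thm.limit}. Take a single type, $T=1$, $\Aa=[-3,3]$, and $\psi=g=x_0=R_a=\gamma=0$. Let
\[
\phi(x,y):=-20\,\chi(x)\chi(y),\qquad\chi(x):=\max\{-1,\min\{1,x\}\}.
\]

\begin{prop}\label{prop.substitutes}
For these data, there are sequences $(\net_k)$ and $(\net_k')$ such that, for every $\eps$, we have $\mu^\eps_{\net_k}=\mu^\eps_{\net'_k}$ for all large $k$, while
\[
V_p(\net_k)\le10,\qquad V_p(\net'_k)\ge13.
\]
For fixed $\eps$ and large $k$, every rule loses at least $3$ on $\net_k'$, on average over the probes.
\end{prop}

\begin{proof}
Lubotzky, Phillips, and Sarnak \cite{LPS} construct non-bipartite $18$-regular graphs with girth tending to infinity and least eigenvalue at least $-2\sqrt{17}>-9$. Let $\net_k$ be these graphs and $\net_k'$ their bipartite double covers, with weights $1/18$. Balls of any fixed radius are eventually trees in both sequences, so the laws of the patterns eventually agree.

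On $\net_k$, the eigenvalue bound gives $F\le10$. Hence $V_p(\net_k)\le10$ by Lemma~\ref{lem.reduction}. On $\net_k'$, use the constant efforts $3$ and $-3$ on the two sides. Since $\EE\chi(3+W_1)\ge1-2\PP(W_1<-2)>0.95$, we obtain $V_p(\net_k')\ge20(0.95)^2-9/2>13$.

Lemma~\ref{lem.implement} does not use Assumption~\ref{ass.compl}, and it is exact here. So, for large $k$, a rule has the same average payoff on both networks, and this payoff is at most $10$.
\end{proof}

\subsubsection{Attractive spin systems}

Let $\mathsf h:\Theta\times[k]\to\RR$ be arbitrary, and let $\mathsf J:[k]^2\to\RR$ be supermodular. Define the partition function
\[
Z(\net):=\sum_{\sigma\in[k]^N}\exp\Big(\sum_{i}\mathsf h(\theta_i,\sigma_i)+\sum_{i,j}G_{ij}\mathsf J(\sigma_i,\sigma_j)\Big).
\]
This class contains the ferromagnetic Ising model with type-dependent fields of both signs.

\begin{cor}\label{cor.spin}
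The free energy $N^{-1}\log Z(\net_N)$ converges along every sequence that converges under sampling. In particular, it converges along every locally convergent sequence of bounded-degree graphs.
\end{cor}

\begin{proof}
Take $T=1$ and $\psi=x_0=R_a=\gamma=0$, so that $F$ is a function of $S_1\in\RR^N$. Let $\varsigma:\RR\to[k]$ be nondecreasing and map the standard Gaussian law to the uniform law. Put $g_0(\theta,x):=\mathsf h(\theta,\varsigma(x))$ and $\phi_0(x,y):=\mathsf J(\varsigma(x),\varsigma(y))$. Let $g_\delta$ and $\phi_\delta$ be their averages over shifts in $[-\delta,\delta]$ of each real variable. For $\delta>0$ these functions are Lipschitz, and $\phi_\delta$ is supermodular. Write $F_\delta$ for the corresponding revenue, and set
\[
f_\delta(\net):=N^{-1}\log\EE^\WW\big[e^{NF_\delta(S_1)}\big],\qquad\text{so that}\qquad N^{-1}\log Z(\net)=\log k+f_0(\net).
\]

We first compare $f_\delta$ with $f_0$. In this paragraph, $C'$ depends only on $k$, $\mathsf h$, and $\mathsf J$. Let $O_\delta$ be the closed $\delta$-neighborhood of the jumps of $\varsigma$. By \eqref{eq.sums}, we have $N|F_\delta-F_0|\le C'\#\{i:S^i_1\in O_\delta\}$. Also, $NF_\delta$ and $NF_0$ oscillate by at most $C'$ in each coordinate. Under either Gibbs measure, each coordinate therefore lies in $O_\delta$ with probability at most $C'\delta$. Jensen's inequality, applied under each of the two measures, gives $|f_\delta(\net)-f_0(\net)|\le C'\delta$ for all networks.

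Now fix $\delta>0$. Let $\Lambda$ bound the Lipschitz constant of $NF_\delta$ in each coordinate, uniformly over networks, and take $\Aa=[-\Lambda,\Lambda]$. The relative entropy of $\PP^\alpha$ with respect to $\WW$ is $\frac12\EE^{\PP^\alpha}\int_0^1|\alpha_t|^2dt$. The Gibbs variational principle then gives $\mathcal J(\alpha)\le f_\delta(\net)$. Equality holds for the F\"ollmer drift $\alpha_t=\nabla\log u(t,S_t)$, where $u(t,x):=\EE^\WW[e^{NF_\delta(x+S_{1-t})}]$, and the components of this drift lie in $\Aa$. Hence $f_\delta(\net)=V_p(\net)$.

Assumption~\ref{ass.compl}(a) holds, so $f_\delta(\net_N)$ converges by Theorem~\ref{thm.limit}. Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec.conclusion}

We have shown that scalable contracting does not require spillovers to average out. When efforts are complements, a principal can come within $\mathcal O(\eps)$ of her value on any network satisfying \eqref{eq.sums}, using contracts that each involve a bounded number of agents. She can design these contracts from a bounded sample of neighborhoods. A single limit theory then covers dense and sparse populations, with nonlinear production and risk-averse agents.

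Several questions remain. Our bound on the number of outputs per contract is uniform but large, and we do not claim that it is sharp. The reduction in Lemma~\ref{lem.reduction} uses exponential utility and independent noises, so wealth effects and unobserved common shocks are not covered. Finally, Proposition~\ref{prop.substitutes} rules out anonymous rules under substitutes. It does not decide whether local efforts tailored to the whole network can still be near-optimal in that case.

\end{document}
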